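\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{property}{Property}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\ue}{\underline{\varepsilon}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\uu}{\underline{u}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}

\title{Optimal Regions of Attraction for Quasilinear Parabolic Equations under Cubic Boundary Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best region of attraction that cubic boundary feedback can guarantee for quasilinear parabolic equations that blow up in open loop. On a domain of unit width, suppose that the ratio of the reaction rate to the diffusion coefficient stays below $k^2<\pi^2$ for states of amplitude at most $A$. We prove: 1- Every feedback with linear gain at least $2k\tan(k/2)$ exponentially stabilizes the max-norm ball of radius $A\cos(k/2)$. This holds in any dimension, whatever the convection and the slope of the diffusion coefficient. 2- On the interval, both constants are optimal: no positivity-preserving controller guarantees a larger ball, and a smaller gain guarantees no ball at all. 3- For each individual equation, high gain stabilizes every ball that some sign-preserving controller stabilizes. 4- When diffusion grows more slowly than the reaction rate, global stabilization is decided by the exponents and by a stationary Dirichlet problem. These results improve a theorem of Belhadjoudja, Maghenem, Witrant and Krstic, whose estimate is one-dimensional, requires a small $H^1$ norm, and shrinks to the origin as convection increases.
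\end{abstract}

\section{Introduction}

The competition between a superlinear source and losses through the boundary goes back to the theory of thermal explosion \cite{FK}. Its mathematical study began with \cite{kaplan,fujita}, and is surveyed in \cite{QS}. When the boundary is insulated, the source wins: every positive constant state, however small, blows up in finite time.

Boundary feedback can rescue small states. For reactions such as $u^2$, sufficiently large states blow up under any control \cite{FCZ,VK}. A controller should therefore be judged by the size of its region of attraction, compared with the largest size that can be achieved.

Nonlinear backstepping covers semilinear equations with Volterra nonlinearities \cite{VK}, and global results are available for reactions that damp large states \cite{KK}. For a reactor model with constant diffusion and convection and an absorbing reaction, \cite{YZPB} obtains a pointwise invariant region and a sharp decay rate. The closest work to ours is by Belhadjoudja, Maghenem, Witrant and Krstic \cite{BMWK}, announced in \cite{conf}. They apply the cubic feedback of \cite{krstic} to
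\[
u_t=\ep(u)u_{xx}+\sum_{i=1}^n\gamma_iu^iu_x+u^p,\qquad x\in(0,1),
\]
and establish exponential stability, well-posedness and positivity on an explicit neighborhood of the origin in $H^1$. We know of no better estimate for this class. Their Lyapunov argument needs diffusion to dominate the reaction, the convection, and the variation of $\ep$. In particular, their neighborhood collapses as $\max_i|\gamma_i|\to\infty$. The extension to higher dimensions is left open in \cite{BMWK}.

In this paper, we show that only the ratio of reaction to diffusion needs to be restricted, and we find the optimal restriction. Theorem \ref{t1} gives a max-norm ball, a gain, and a decay estimate that involve neither the $\gamma_i$ nor $\ep'$, in any dimension. Theorem \ref{t2} shows that the radius and the gain cannot be improved for the class of equations concerned. Theorem \ref{t3} proves optimality of high gain for each fixed equation, and Theorem \ref{t4} treats global stabilization. For example, the equation $u_t=\ep(u)u_{xx}+\gamma uu_x+u^2$ is globally stabilized as soon as $|\gamma|>1+1/\lambda$, where $\lambda$ is the linear gain.

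Convection is difficult because it carries a flux through the boundary that can be much larger than the flux removed by the controller. We avoid estimating this flux. Instead, we close the interval into a ring with a point sink, where convection only moves mass around, and we construct on the ring a solution that decreases in time. Its slope is controlled by the strength of the sink, which makes it a supersolution of the closed loop. Its decay follows from a comparison of mass concentrations. That idea is due to Talenti and Bandle \cite{talenti,bandle}, and we implement it by a two-point maximum principle in the spirit of \cite{AC}. Bounds that are uniform in the drift were obtained in \cite{BKNR} for prescribed incompressible flows and Dirichlet conditions.

Our optimality statements concern controllers that preserve the sign of the state, in line with the positivity requirement of \cite{BMWK}. This restriction matters: without it, the one-dimensional cubic heat equation is globally controllable \cite{LW}. The role of Dirichlet equilibria as obstacles to constrained control is known from \cite{PTZ,RZ}. The threshold $p=n+1$ in Theorem \ref{t4} is known for the uncontrolled semilinear Dirichlet problem \cite{CLS,LPSS}.

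Section \ref{s2} formulates the problem and Section \ref{s3} states the results. Sections \ref{s4}--\ref{s6} contain the proofs, with auxiliary lemmas proved in the Appendix.

\emph{Notation.} We write $|\cdot|_\infty$, $|\cdot|_{L^2}$, $|\cdot|_{H^1}$ and $|\cdot|_{\C^2}$ for norms in the space variable, $u(t)$ for $u(\cdot,t)$, and $s_+:=\max\{s,0\}$. The outer normal derivative is $\partial_\nu$. Functions in $\C^{2,1}$ have two continuous derivatives in $x$ and one in $t$. The H\"older spaces $\mathcal H^{2+\beta}$ and $\mathcal H^{2+\beta,1+\beta/2}$, with $\beta\in(0,1)$, are those of \cite{LSU}. A function is \emph{one-signed} if it is everywhere nonnegative or everywhere nonpositive. The constant $C$ may change from line to line.

\section{Problem formulation}\label{s2}

\subsection{Class of systems}

Let $\Omega\subset\R^d$, $d\ge1$, be a smooth bounded domain contained in the slab $\{0<x_1<1\}$. Any smooth bounded domain can be placed there by a translation and a dilation. We study the system $\Sigma$ given by
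\begin{align}
u_t&=\ep(u)\Delta u+g(u)\cdot\nabla u+f(u)&&\text{in }\Omega,\label{pde}\\
\partial_\nu u&=-v(x,u)&&\text{on }\dO,\label{bc}\\
u(0)&=u_o\in\C(\Ob),\label{ic}
\end{align}
where $v$ is the feedback. The convection is $g(s):=\sum_{i=1}^n\gamma_is^i$, with $\gamma_i\in\R^d$ and $\gamma_n\ne0$. We set $n:=0$ if $g=0$, and denote the first component of $g$ by $g_1$. The reaction is either $f(s):=|s|^{p-1}s$ or $f(s):=|s|^p$, with $p>1$. We call $(\ep,g,f)$ the \emph{plant}. The system of \cite{BMWK} corresponds to $\Omega=(0,1)$. The following assumption is in force throughout.

\begin{assumption}\label{a1}
$\ep\in\C^2(\R)$, and $\ep\ge\ue$ for some constant $\ue>0$.
\end{assumption}

We measure reaction against diffusion by the Damk\"ohler number at amplitude $A$,
\[
D_a(A):=\max_{|s|\le A}\frac{|s|^{p-1}}{\ep(s)}\le\frac{A^{p-1}}{\ue}.
\]

\begin{definition}
A \emph{trajectory} on $[0,T)$ is a function in $\C(\Omega\times[0,T))\cap\C^{2,1}(\Omega\times(0,T))$ that satisfies \eqref{pde} and is bounded on $\Omega\times[0,T']$ for each $T'<T$. A \emph{solution} to $\Sigma$ is a trajectory in $\C(\Ob\times[0,T))\cap\C^{2,1}(\Ob\times(0,T))$ that satisfies \eqref{bc} for $t>0$, and \eqref{ic}. Either is \emph{complete} if $T=\infty$.
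\end{definition}

We call $u_o$ \emph{compatible} if it belongs to $\mathcal H^{2+\beta}(\Ob)$ and satisfies \eqref{bc}. Only such states are considered in \cite{BMWK}. A subsolution of \eqref{pde} satisfies it with $\le$ in place of equality. A subsolution of $\Sigma$ also satisfies \eqref{bc} with $\le$. Supersolutions satisfy the opposite inequalities.

\subsection{Control objective}

Given a set $\B\subset\C(\Ob)$, we require the following versions of the four properties in \cite{BMWK}.

\begin{property}[Stability and convergence]\label{p1}
There are $C,\sigma_*>0$ such that complete solutions starting in $\B$ satisfy
\begin{align}
|u(t)|_\infty&\le C|u_o|_\infty e^{-\sigma_*t},\qquad |u(t)|_{L^2}\le C|u_o|_{L^2}e^{-\sigma_*t}&&\forall t\ge0,\label{d0}\\
|u(t)|_{\C^2}+|u_t(t)|_\infty&\le C|u_o|_\infty e^{-\sigma_*t}&&\forall t\ge1,\label{d2}
\end{align}
and, if $u_o$ is compatible,
\begin{equation}\label{d1}
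|u(t)|_{H^1}\le C|u_o|_{H^1}e^{-\sigma_*t}\qquad\forall t\ge0.
\end{equation}
\end{property}

\begin{property}[Well-posedness]\label{p2}
Each $u_o\in\B$ generates a unique maximal solution, which is complete. If $u_o$ is compatible, this solution is of class $\mathcal H^{2+\beta,1+\beta/2}$ up to $t=0$.
\end{property}

\begin{property}[Positivity]\label{p3}
Solutions with $u_o\ge0$ remain nonnegative, and solutions with $u_o\le0$ remain nonpositive.
\end{property}

\begin{property}[Invertibility]\label{p4}
Each map $v(x,\cdot)$ is a bijection of $\R$, so that \eqref{bc} can be implemented by Dirichlet actuation.
\end{property}

To compare with other controllers, we use the following notion.

\begin{definition}
A one-signed state $u_o\in\C(\Ob)$ is \emph{steerable} if there is a complete one-signed trajectory $U$ with $U(0)=u_o$ and $|U(t)|_\infty\to0$.
\end{definition}

No boundary condition is imposed on $U$. Hence a state that is not steerable cannot be driven to zero by any sign-preserving boundary controller, even a dynamic one that knows the plant and measures the whole state.

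\section{Main results}\label{s3}

We use the cubic feedback of \cite{krstic,BMWK},
\begin{equation}\label{fb}
v(x,s):=\lambda(x)s+\mu s^3,
\end{equation}
with arbitrary gains: $\lambda$ is any smooth positive function on $\dO$, and $\mu\ge0$. Let $\ul:=\min\lambda$, and let $\Lambda>0$ be the first eigenvalue of $-\Delta$ under the condition $\partial_\nu\varphi+\lambda\varphi=0$. On the interval, $\lambda$ is a pair $(\lambda_o,\lambda_1)$.

\begin{theorem}\label{t1}
Consider $\Sigma$ with the feedback \eqref{fb}. Let $A>0$ and $k\in(0,\pi)$ satisfy
\begin{equation}\label{cond}
D_a(A)<k^2,\qquad \ul\ge2k\tan(k/2).
\end{equation}
Then Properties \ref{p1}--\ref{p4} hold on the ball $\B:=\{|u_o|_\infty\le A\cos(k/2)\}$, with $\sigma_*:=\ep(0)\Lambda$. Moreover, for all $u_o\in\B$ and $t\ge0$,
\begin{equation}\label{main}
|u(t)|_\infty\le\frac{|u_o|_\infty}{\cos(k/2)}\,e^{-\sigma t},\qquad\sigma:=\ue\big(k^2-D_a(A)\big).
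\end{equation}
\end{theorem}

Let $\mathcal P(A,k)$ be the class of all plants with $D_a(A)<k^2$. For this class, the radius and the gain in Theorem \ref{t1} are both optimal.

\begin{theorem}\label{t2}
Let $\Omega=(0,1)$, $A>0$ and $k\in(0,\pi)$.
\begin{itemize}
\item[(i)] If $R>A\cos(k/2)$, there is a plant in $\mathcal P(A,k)$ for which the constant state $R$ is not steerable.
\item[(ii)] If $\ul<2k\tan(k/2)$, then for all $\mu\ge0$, $p>1$ and $R>0$ there is a plant in $\mathcal P(A,k)$, with exponent $p$, for which the solution to $\Sigma$ starting from the constant $R$ does not converge to zero.
\end{itemize}
\end{theorem}

\begin{remark}
The states certified by \cite[Theorem 1]{BMWK} satisfy $|u_o|_{H^1}\le\sqrt{2\omega}$, and hence $|u_o|_\infty\le2\sqrt\omega$. The conditions imposed there on $\omega$ force $(6\omega)^{(p-1)/2}<\ue/4$. Thus all these states lie in the ball of Theorem \ref{t1} for $A=\sqrt{6\omega}$ and $k=1/2$, which needs only $\ul\ge0.26$. For $p=2$, the estimate of \cite{BMWK} never goes beyond $|u_o|_{H^1}\le0.145\,\ue$, and it tends to the origin as the convection or $|\ep'|$ grows. With $k=2.15$ and $\ul\ge8$, Theorem \ref{t1} covers $|u_o|_\infty\le2.19\,\ue$ for all convections and all $\ep\ge\ue$, with no condition on the gradient of $u_o$.
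\end{remark}

\begin{remark}
For every gain, \eqref{cond} holds with $k$ and $A$ small enough. If $\sup_AD_a(A)<\pi^2$, one gain serves for all $A$, and stabilization is global. The number $\sigma_*$ is the decay rate of the linearized closed loop. Unlike the constants in \eqref{main}, the constant $C$ in Property \ref{p1} depends on the whole plant, and we do not compute it.
\end{remark}

\subsection{Further results: High-gain and global stabilization}

Theorem \ref{t2} concerns the worst plant in a class. The feedback \eqref{fb} is also optimal for each plant taken separately.

\begin{theorem}\label{t3}
Fix a plant. Let $\B$ be a closed ball centered at the origin, either in $\C(\Ob)$ or, when $d=1$, in $H^1(\Omega)$. Then Properties \ref{p1}--\ref{p4} hold on $\B$ for all sufficiently large $\ul$ and all $\mu\ge0$ if and only if every one-signed state in $\B$ is steerable. The same is true if $\B\subset\C(\Ob)$ is a compact set of one-signed states.
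\end{theorem}

The plants constructed for Theorem \ref{t2}(i) have a large exponent. When $p$ and $\ue$ are prescribed instead of $D_a$, we determine the best radius up to a factor of $4$.

\begin{proposition}\label{pr}
Let $R_p:=(\pi^2\ue)^{1/(p-1)}$. For every plant, Properties \ref{p1}--\ref{p4} hold on $\{|u_o|_\infty\le R_p/4\}$ when $\ul$ is large enough. If $\Omega=(0,1)$, $\ep\equiv\ue$ and $g=0$, no constant $R>R_p$ is steerable.
\end{proposition}

We call the feedback \emph{globally stabilizing} if Properties \ref{p1}--\ref{p4} hold on every bounded subset of $\C(\Ob)$.

\begin{theorem}\label{t4}
{\rm(i)} Let $R$ be a radius provided by Theorem \ref{t1}. The feedback \eqref{fb} is globally stabilizing if, for some $q\in(0,\ul)$,
\begin{equation}\label{strong}
|g_1(s)|>(1+1/q)|s|^{p-1}\qquad\text{whenever }|s|\ge R/(1+q).
\end{equation}
{\rm(ii)} Suppose that $\ep(s)=o(|s|^{p-1})$ as $|s|\to\infty$. Then the following are equivalent.
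\begin{itemize}
\item[(a)] The feedback \eqref{fb} is globally stabilizing for all sufficiently large $\ul$ and all $\mu\ge0$.
\item[(b)] Every one-signed state is steerable.
\item[(c)] $p\le n+1$, and \eqref{pde} has no nonzero one-signed stationary solution in $\C(\Ob)\cap\C^2(\Omega)$ that vanishes on $\dO$.
\end{itemize}
\end{theorem}

\begin{remark}
The radius $R$ does not depend on $g$. Hence, for $g_1(s)=\gamma s^n$ with $n\ge p-1$, any fixed feedback \eqref{fb} is globally stabilizing once $|\gamma|$ is large. This is the regime in which the estimate of \cite{BMWK} shrinks to a point.
\end{remark}

\section{Proof of Theorem \ref{t1}}\label{s4}

Dividing \eqref{pde} by $\ep(u)$ gives
\begin{equation}\label{div}
b(u)_t=\Delta u+\operatorname{div}G(u)+h(u),\qquad b':=1/\ep,\quad G':=g/\ep,\quad h:=f/\ep.
\end{equation}
The function $-u$ solves a system of the same form, with coefficients $\ep(-s)$, $g(-s)$, $-f(-s)$, and with the same feedback and the same $D_a$. All upper bounds in this paper use only that $f\in\C^1$ and $|f(s)|\le|s|^p$. The corresponding lower bounds therefore follow by this \emph{reflection}.

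\subsection{Proof of Property \ref{p1} (Stability and convergence)}

We first prove \eqref{main} on the interval of existence of $u$. Set $\kappa:=D_a(A)$ and $R:=|u_o|_\infty$. If $R=0$, then $u=0$ by the comparison principle (Lemma \ref{comp} in the Appendix). Otherwise, keeping $\kappa$ fixed, we decrease $A$ so that $R=A\cos(k/2)$. We still have $h(s)\le\kappa s$ on $[0,A]$.

Let $F\in\C^2(\R)$ have compact support and coincide on $[0,A]$ with the first component of $G$. Define
\[
\ell:=2k\tan(k/2),\qquad K(m):=\frac{2A}{k}\sin\frac{km}{2}\quad(0\le m\le1).
\]
Then
\begin{equation}\label{K}
4K''=-k^2K,\qquad K'(0)=A,\qquad K'(1)=R,\qquad k^2K(1)=\ell R.
\end{equation}
We use $K(m)$ to bound the mass of a profile on intervals of length $m$. The next two lemmas are proved in the Appendix. The first shows that the worst interval has equal values at its two ends, so that no net convective flux enters it.

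\begin{lemma}\label{two}
Let $\theta>0$, and let $w\in\C^1[0,1]$ satisfy $w\ge w(0)=w(1)$. Suppose that $\int_x^yw-\theta K(y-x)$ attains its maximum over $0\le x\le y\le1$ at a point with $x<y$. Then $w(x)=w(y)\ge\theta K'(y-x)$. If, in addition, $(x,y)\ne(0,1)$, then
\begin{equation}\label{flux}
w'(y)-w'(x)\le-\theta k^2K(y-x).
\end{equation}
\end{lemma}

\begin{lemma}\label{stat}
There is $\psi\in\C^2[0,1]$ such that $-(\psi'+F(\psi))'=k^2\psi$, $\psi\ge\psi(0)=\psi(1)=R$, and $\int_x^y\psi\le K(y-x)$ for all $0\le x\le y\le1$.
\end{lemma}

\emph{Step 1: The ring.} Consider, for $x\in[0,1]$,
\begin{equation}\label{ring}
\begin{gathered}
W_t/\ue=(W_x+F(W))_x+\kappa W,\qquad W(\cdot,0)=\psi,\\
W(0,t)=W(1,t),\qquad W_x(0,t)-W_x(1,t)=\ell\,W(0,t).
\end{gathered}
\end{equation}
Under these boundary conditions, $-\partial_x^2$ is the self-adjoint operator on $L^2$ associated with the form $\int_0^1w'\varphi'+\ell w(0)\varphi(0)$ on $V:=\{w\in H^1:w(0)=w(1)\}$. The map $w\mapsto F'(w)w'+\kappa w$ is locally Lipschitz from $V$ to $L^2$ and has linear growth. By the theory of semilinear equations with a sectorial operator \cite[Sections 3.3 and 3.5]{henry}, \eqref{ring} has a solution $W\in\C([0,\infty);V)$ with $W_t\in\C((0,\infty);V)$. The equation then shows that $W\in\C^{2,1}([0,1]\times(0,\infty))$.

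For every $\varphi\in V$, we have
\begin{equation}\label{weak}
\int_0^1\Big(\frac{W_t}{\ue}\varphi+(W_x+F(W))\varphi'-\kappa W\varphi\Big)dx+\ell W(0,t)\varphi(0)=0.
\end{equation}
Sub- and supersolutions of \eqref{weak} that are initially ordered remain ordered. Indeed, testing with the positive part $z_+$ of their difference and using Young's inequality gives $\frac{d}{dt}|z_+|_{L^2}^2\le C|z_+|_{L^2}^2$. Now $\psi$ is a supersolution, because $\kappa<k^2$ and
\[
\psi'(0)-\psi'(1)=k^2\int_0^1\psi\le k^2K(1)=\ell\psi(0).
\]
Hence $0\le W\le\psi$. Comparing $W(\cdot,t+\tau)$ with $W(\cdot,t)$ for $\tau>0$, we obtain
\begin{equation}\label{mono}
W_t\le0.
\end{equation}

\emph{Step 2: The slope.} Fix $t>0$, omit it from the notation, and let $J:=W_x+F(W)$. By \eqref{mono}, $J_x=W_{xx}+F'(W)W_x\le0$. The maximum principle gives $W\ge W(0)=W(1)$, and the oscillation of $J$ equals $J(0)-J(1)=\ell W(0)$.

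If $W_x(x)>0$, let $y$ be the first point to the right of $x$ with $W(y)=W(x)$. If $W_x(x)<0$, take the first such point to the left. It exists because $W$ is minimal at both ends, and $W_x(x)W_x(y)\le0$. Since $F(W(x))=F(W(y))$,
\begin{equation}\label{slope}
|W_x(x)|\le|J(x)-J(y)|\le\ell W(0)\le\ell W(x).
\end{equation}

\emph{Step 3: Decay.} We claim that
\[
Z(x,y,t):=\int_x^yW(\xi,t)\,d\xi-e^{-\sigma t}K(y-x)\le0.
\]
Otherwise, fix $m>\ue\kappa$. For some $T$, the function $e^{-mt}Z$ has a positive maximum over $0\le x\le y\le1$, $0\le t\le T$. At that point, $x<y$, and $t>0$ by Lemma \ref{stat}. Hence $Z_t\ge mZ$.

Apply Lemma \ref{two} to $w:=W(\cdot,t)$ with $\theta:=e^{-\sigma t}$. We get $w(x)=w(y)$. Inequality \eqref{flux} holds even if $(x,y)=(0,1)$, because in that case
\[
w'(1)-w'(0)=-\ell w(0)\le-\ell\theta R=-\theta k^2K(1).
\]
When \eqref{ring} is integrated over $[x,y]$, the terms in $F$ cancel. Thus
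\[
Z_t\le\ue\big[-\theta k^2K+\kappa(Z+\theta K)\big]+\sigma\theta K=\ue\kappa Z,
\]
a contradiction. Dividing $Z\le0$ by $y-x$ and shrinking the interval to a point yields
\begin{equation}\label{Wdec}
W\le Ae^{-\sigma t}.
\end{equation}

\emph{Step 4: Return to $\Sigma$.} Let $\bar u(x,t):=W(x_1,t)$ for $x\in\Ob$. By \eqref{mono}, \eqref{Wdec} and $\ep\ge\ue$,
\[
b(\bar u)_t=\frac{W_t}{\ep(W)}\ge\frac{W_t}{\ue}\ge\Delta\bar u+\operatorname{div}G(\bar u)+h(\bar u).
\]
By \eqref{slope} and \eqref{cond}, $\partial_\nu\bar u\ge-\ell\bar u\ge-v(x,\bar u)$. Finally, $\bar u(0)\ge R\ge u_o$. Lemma \ref{comp}(a) gives $u\le\bar u\le Ae^{-\sigma t}$, and \eqref{main} follows by reflection.

Property \ref{p1} is now a consequence of the following lemma, proved in the Appendix.

\begin{lemma}\label{up}
If there are $N,\sigma>0$ such that $|u(t)|_\infty\le Ne^{-\sigma t}$ for all complete solutions starting in a set $\B$, then Property \ref{p1} holds on $\B$ with $\sigma_*=\ep(0)\Lambda$.
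\end{lemma}

\subsection{Proof of Property \ref{p2} (Well-posedness)}\label{wp}

We show that, for any $u_o\in\C(\Ob)$ and any $\C^1$ reaction, $\Sigma$ has a unique maximal solution, which is complete if it is bounded. Uniqueness follows from Lemma \ref{comp}(a).

For existence, we use a cutoff, as in \cite{BMWK}. Given $N>|u_o|_\infty$, modify the coefficients for $|s|>N$ so that Lemma \ref{lsu}(a) applies. Compatible states then generate complete solutions of the modified system, with the regularity stated in Property \ref{p2}. These solutions are bounded, by comparison with large constants.

Compatible states are dense in $\C(\Ob)$. Indeed, a smooth function $w$ becomes compatible after adding $\eta\,\zeta(\operatorname{dist}(x,\dO)/\eta)\,q(x)$. Here $\eta$ is small, $\zeta\in\C_c^\infty(\R)$ satisfies $\zeta(0)=0$ and $\zeta'(0)=1$, and $q$ is a smooth extension of $\partial_\nu w+v(x,w)$.

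Approximate $u_o$ uniformly by compatible states. By Lemma \ref{lsu}(b), a subsequence of the corresponding solutions converges in $\C^{2,1}$ on compact subsets of $\Ob\times(0,\infty)$. For each $\delta>0$, the limit lies between two solutions whose initial states are compatible and within $\delta$ of $u_o\pm2\delta$. Hence the limit attains $u_o$ continuously. It solves $\Sigma$ as long as $|u|_\infty\le N$. Since $N$ is arbitrary, the claim follows, and \eqref{main} gives Property \ref{p2}.

\subsection{Proof of Properties \ref{p3} and \ref{p4} (Positivity and invertibility)}

Comparison with the zero solution gives Property \ref{p3}. The map $s\mapsto\lambda(x)s+\mu s^3$ is strictly increasing and onto, which is Property \ref{p4}. \qed

\section{Proof of Theorem \ref{t2}}\label{s5}

\subsection{Optimality of the radius}

We take $g=0$ and a large exponent. The state then moves very slowly below a certain level and very quickly above it, so the interior grows before it feels the control.

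If $U$ is a trajectory, then $\alpha U(x,\alpha^{p-1}t)$ is a trajectory for the diffusion $\alpha^{p-1}\ep(s/\alpha)$, whose Damk\"ohler number at amplitude $\alpha A$ is $D_a(A)$. Thus only the ratio $A/R<1/\cos(k/2)$ matters. Increasing $A$ shrinks the class, so we may assume $A/R\ge1$. Choose $\tilde k\in(0,k)$, $a\in(0,1/2)$ and $0<t_0<t_1<1$ such that
\[
\frac{1+t_1\xi_0}{1+t_0\xi_0}>\frac AR,\qquad\xi_0:=\frac1{\cos(\tilde ka)}-1,
\]
and normalize $R=1+t_0\xi_0$. Then $1<A<1+t_1\xi_0$.

Write $y:=x-1/2$. Let $\xi$ be a smooth function on $[-1/2,1/2]$ that equals $\cos(\tilde ky)/\cos(\tilde ka)-1$ for $|y|\le a$, is negative elsewhere, and satisfies $\xi(\pm1/2)=-1/t_0$. Define
\[
w(y,t):=1+t\xi(y)-\eta t^2,\qquad t\in[t_0,t_1],
\]
where $\eta\in(0,1-t_1)$ is so small that $w(0,t_1)>A$. Then $w(\cdot,t_0)\le R$, and $w\le0$ at both ends of the interval.

Where $w\le1$, we have $\xi\le\eta t$, and so $w_t\le-\eta t_0$. Where $w\ge1$, we have $|y|<a$, and so
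\[
w_{yy}<0,\qquad Q:=w_{yy}/\tilde k^2+w=1-t-\eta t^2>0.
\]
By compactness, there is $\delta\in(0,1)$ such that $w_t\le-\delta$ on $\{w\le1+\delta\}$ and $Q\ge\delta$ on $\{w\ge1-\delta\}$.

For odd integers $p$, let $\ep_p(s):=(s^{p-1}+1/p)/\tilde k^2$. On $\{w>0\}$,
\[
\ep_p(w)w_{yy}+w^p-w_t=w^{p-1}Q-w_t+O(1/p).
\]
As $p\to\infty$, the right-hand side is at least $\delta-o(1)$ on $\{0<w\le1+\delta\}$, and it tends to $+\infty$ uniformly on $\{w\ge1+\delta\}$. Fix $p$ so large that it is positive on $\{w>0\}$.

Next, fix $A'\in(A,w(0,t_1))$. By mollifying a narrow tent function, we obtain a smooth $\chi$ that vanishes near the ends and satisfies
\[
0\le\chi\le w(\cdot,t_1)_+,\qquad\max\chi>A',\qquad\chi''\ge0\ \text{ on }\{\chi\le A'\}.
\]
Choose $\ep\le\ep_p$ satisfying Assumption \ref{a1}, with $\ep=\ep_p$ on $[-A,A]$ and $\ep\le1/|\chi''|_\infty$ on $[A',\infty)$. Then $D_a(A)\le\tilde k^2<k^2$. Since $w_{yy}<0$ on $\{w\ge1\}$, the function $w$ is still a subsolution of \eqref{pde} where it is positive. Since $A'>1$, the function $\chi$ is a stationary subsolution of \eqref{pde}.

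By Lemma \ref{comp}(b), any complete nonnegative trajectory starting from $R$ lies above $w(\cdot,t_1)$ at time $t_1-t_0$, and above $\chi$ from then on. Hence $R$ is not steerable.

\subsection{Optimality of the gain}

Here we use a convection that acts in a thin range of values of $u$ and moves almost all of the boundary slope to the end with the smaller gain.

After reversing $x$ if necessary, we have $\lambda_o<2\tilde k\tan(\tilde k/2)$ for some $\tilde k\in(0,k)$. Set $s_0:=\cos(\tilde k/2)$ and $P:=\tilde k\sin(\tilde k/2)$. Since $2P>\lambda_os_0$, we can fix $P'\in(0,P)$ with $P+P'>\lambda_os_0$. For $\eta\in(0,s_0/2)$, let $\Phi\ge-P'$ be smooth and compactly supported, with
\[
\Phi=0\text{ on }[s_0,\infty),\quad\Phi\le0\text{ on }[s_0-\eta,s_0],\quad\Phi(s_0-\eta)=-P',\quad\Phi(s_0-2\eta)=\lambda_1.
\]
Let $\chi$ solve $(\chi'+\Phi(\chi))'+\tilde k^2\chi=0$ with $\chi(0)=1$ and $\chi'(0)=0$. Then $\chi(y)=\cos(\tilde ky)$ for $|y|\le1/2$. As long as $\chi>0$, the function $\chi'+\Phi(\chi)$ is decreasing, so
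\[
\chi'\ge P-\Phi(\chi)\quad\text{for }y\le-1/2,\qquad-\chi'\ge P+\Phi(\chi)\quad\text{for }y\ge1/2.
\]
Thus $\chi$ reaches the value $s_0-\eta$ on the left at a point $y_0\ge-1/2-\eta/P$. It reaches $s_0-2\eta$ on the right at a point $y_1\le1/2+2\eta/(P-P')$. At these points,
\[
\chi'(y_0)\ge P+P'>\lambda_o\chi(y_0),\qquad-\chi'(y_1)\ge P+\lambda_1>\lambda_1\chi(y_1).
\]
Fix $\eta$ so small that $m:=y_1-y_0>1$ satisfies $m\tilde k<k$, and set $w(x):=\alpha\chi(y_0+mx)$. For small $\alpha\in(0,R]$, the strict inequalities above absorb the cubic terms, so $\partial_\nu w+v(x,w)\le0$ at both ends. Moreover, $0<w\le R$ and
\[
w''+m\Phi'(w/\alpha)w'+m^2\tilde k^2w=0.
\]

Fix $\kappa\in(m^2\tilde k^2,k^2)$. Choose $\ep$ satisfying Assumption \ref{a1} with $\ep(s)\ge|s|^{p-1}/\kappa$ on $\R$, and with equality on the range of $w$. Then $D_a(A)\le\kappa$. For $g(s)=m\ep(s)\Phi'(s/\alpha)$, we have
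\[
\ep(w)w''+g(w)w'+w^p=(\kappa-m^2\tilde k^2)\ep(w)w>0.
\]
The range of $w$ is a compact subset of $(0,\infty)$. By the Weierstrass theorem, the left-hand side remains positive when $g$ is replaced by a suitable polynomial vanishing at $0$. For the resulting plant, $w$ is a subsolution of $\Sigma$. Hence the solution starting from $R$ stays above $w$ as long as it exists. \qed

\section{Proof of the further results}\label{s6}

For integers $j\ge1$, let $\Sigma_j$ denote $\Sigma$ with $v(x,s)=js$. A nonnegative solution to $\Sigma_j$ is a supersolution of $\Sigma$ whenever $\ul\ge j$ and $\mu\ge0$. Theorem \ref{t1} with $k=1/2$ provides $r>0$, independent of $j$, such that solutions to $\Sigma_j$ with $|u_o|_\infty\le r$ decay exponentially. The next lemma, proved in the Appendix, uses the function $\rho$ of \eqref{rho}, which vanishes on $\dO$.

\begin{lemma}\label{bd}
Let $u$ solve $\Sigma_j$, with any $\C^1$ reaction, and let $0\le u\le N$ on $\Ob\times[0,T]$. Then $t\,u(x,t)\le C(\rho(x)+1/j)$ on this set, where $C$ is independent of $j$ and $u$.
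\end{lemma}

\subsection{Proof of Theorem \ref{t3}}

Necessity is immediate, since solutions are trajectories. For sufficiency, we claim that if $u_o\ge0$ is steerable, then for some $j$ the solution to $\Sigma_j$ starting from $u_o+1/j$ is complete and decays exponentially.

Let $U\ge0$ be a trajectory steering $u_o$. Let $N:=\sup U$, and choose $T>0$ with $|U(T)|_\infty\le r/2$. Replace $f$ by a compactly supported $\tilde f\in\C^1$ that equals $f$ on $[0,N+2]$ and vanishes on $[N+3,\infty)$. Let $u_j$ be the solution to the modified $\Sigma_j$ starting from $u_o+1/j$. By comparison,
\[
0\le u_{j+1}\le u_j\le\min\{N+3,\ N+1+t\max|\tilde f|\}.
\]
In particular, $u_j\le N+2$ on a time interval $[0,\tau]$, with $\tau\in(0,T)$ independent of $j$.

By Lemma \ref{bd}, the limit $u_\infty:=\lim u_j$ vanishes on $\dO\times(0,T]$. By Lemma \ref{lsu}(c), it is continuous in $\Omega\times(0,T]$. Lemma \ref{comp}(b), applied to $u_j$ and $U$, and dominated convergence then give $u_\infty\le U$ in $\Omega\times(0,T]$.

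Therefore the continuous functions $(u_j-N)_+$ on $\Ob\times[\tau,T]$ and $(u_j(T)-r/2)_+$ on $\Ob$ decrease pointwise to zero. By Dini's theorem, they converge uniformly. For large $j$, we thus have $u_j\le N+2$ on $[0,T]$ and $u_j(T)\le r$. Hence $u_j$ solves the original $\Sigma_j$ up to time $T$, and the choice of $r$ proves the claim.

By comparison, for $\ul\ge j$ and $\mu\ge0$, all solutions to $\Sigma$ starting below $u_o+1/j$ have a common exponentially decaying upper bound. Reflection gives the analogous lower bound for steerable $u_o\le0$.

For a ball of radius $R$ in $\C(\Ob)$, apply this to the constants $\pm R$. In the other two cases, $\B$ is compact in $\C(\Ob)$, and $\max\{w,0\}$ and $\min\{w,0\}$ are steerable for each $w\in\B$. So each $w\in\B$ has a neighborhood with a common gain threshold and common exponential bounds, and finitely many of these neighborhoods cover $\B$. Lemma \ref{up} and Section \ref{wp} conclude the proof. \qed

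\subsection{Proof of Proposition \ref{pr}}

By Theorem \ref{t3} and reflection, it is enough to steer the constant $R:=R_p/4$. We use a trajectory depending on $x_1$ only. Take an open interval of length $m>1$ containing $[0,1]$, with
\[
\kappa:=m^2(3.9R)^{p-1}/\ue<\pi^2.
\]
On this interval, solve \eqref{pde} with zero Dirichlet conditions, starting from a smooth compactly supported state that takes values in $[0,R]$ and equals $R$ on $[0,1]$. The classical solution $U\ge0$ exists as long as it is bounded \cite[Chapter V, Section 6]{LSU}.

Rescale the interval to $(0,1)$ and multiply time by $\ue/m^2$. The diffusion coefficient becomes $1/c$, where $c:=\ue/\ep\in(0,1]$. The reaction is at most $\kappa U$ as long as $M(t):=|U(t)|_\infty\le3.9R$. During that time, $e^{-\pi^2t}M(t)$ is nonincreasing by the maximum principle. Let $B(s):=\int_0^s\xi c(\xi)d\xi\le s^2/2$ and $E:=\int_0^1B(U)dx$. The convective term does not contribute to $\dot E$, so
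\begin{equation}\label{E}
\dot E\le-\int_0^1\big(U_x^2-\kappa c(U)U^2\big)dx\le-2(\pi^2-\kappa)E.
\end{equation}
We combine this with the following inequality, proved in the Appendix.

\begin{lemma}\label{cal}
If $w\ge0$ is Lipschitz and $w(0)=w(1)=0$, then
\[
\int_0^1\big(w'^2-\pi^2c(w)w^2+2\pi^2B(w)\big)dx\ge2|w|_\infty^2.
\]
\end{lemma}

It follows that $\frac{d}{dt}(e^{-2\pi^2t}E)\le-2e^{-2\pi^2t}M^2$. Let $\tau:=1/(2\pi^2)$. Integrating over $[t-\tau,t]$ and using the monotonicity of $e^{-\pi^2t}M$, we obtain
\[
M(t)^2\le e\pi^2E(t-\tau)\le e\pi^2R^2/2<(3.7R)^2\qquad(t\ge\tau).
\]
For $t\le\tau$, we have $M\le\sqrt e\,R$. Hence $M$ never reaches $3.9R$. The last display and \eqref{E} then give $M(t)\to0$, so $R$ is steerable.

The second assertion follows from Kaplan's argument \cite{kaplan}. Let $U\ge0$ be a trajectory starting from $R>R_p$. Choose an interior interval of length $m<1$ with $R^{p-1}>\ue\pi^2/m^2$. The average $Y$ of $U$ against the first Dirichlet eigenfunction of this interval satisfies $Y(0)=R$ and $\dot Y\ge Y^p-\ue\pi^2Y/m^2$. Thus $U$ cannot be complete. \qed

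\subsection{Proof of Theorem \ref{t4}}

We use the classical sweeping argument \cite{sattinger} in the following form, proved in the Appendix.

\begin{lemma}\label{sweep}
Let $\mu=0$ and $a_0>0$. Let $\psi\in\C^2(\Ob)$ be positive, with $\partial_\nu\psi+\lambda\psi>0$. Suppose that $a\psi$ is a strict stationary supersolution of \eqref{pde} for every $a\ge a_0$. Then, for each $a\ge a_0$, the solution starting from $a\psi$ is complete and converges uniformly to an equilibrium $\phi$ of $\Sigma$ with $0\le\phi\le a_0\psi$.
\end{lemma}

If all these limits are zero, the convergence is exponential by Theorem \ref{t1}. The solutions starting from $a\psi$ remain supersolutions when $\lambda$ or $\mu$ is increased. So, by Lemma \ref{up} and Section \ref{wp}, global stabilization follows if this situation holds for the plant and for its reflection.

\emph{Proof of (i).} Let $a_0:=R/(1+q)$. By \eqref{strong}, $g_1$ has a constant sign on $[a_0,\infty)$. Take $\psi:=1+q(1-x_1)$ if this sign is positive, and $\psi:=1+qx_1$ otherwise. Then $1\le\psi\le1+q$ and $\partial_\nu\psi+\lambda\psi\ge\ul-q>0$. For $a\ge a_0$,
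\[
g(a\psi)\cdot\nabla(a\psi)+f(a\psi)\le-aq|g_1(a\psi)|+a(1+q)(a\psi)^{p-1}<0.
\]
The equilibria given by Lemma \ref{sweep} are at most $R$, so they vanish by Theorem \ref{t1}. Condition \eqref{strong} is invariant under reflection.

\emph{Proof of (ii).} The implication (a)$\Rightarrow$(b) is clear.

(c)$\Rightarrow$(a). Since $n\ge p-1>0$, we can set $\psi:=\exp(-2\gamma_n\cdot x/|\gamma_n|^2)$. For $w=a\psi$, the right-hand side of \eqref{pde} is at most
\[
w\big(-2w^n+w^{p-1}+o(w^n)\big)\qquad\text{as }a\to\infty,
\]
which is negative for all $a$ beyond some $a_0$. Thus Lemma \ref{sweep} applies to $\Sigma_j$ for all $j>2/|\gamma_n|$.

Suppose that, for infinitely many $j$, the system $\Sigma_j$ has a nonzero equilibrium $\phi_j$ with $0\le\phi_j\le a_0\psi$. Then $|\phi_j|_\infty>r$, and Lemma \ref{bd} gives $\phi_j\le C(\rho+1/j)$. Hence the maximum points of $\phi_j$ eventually stay in a compact subset of $\Omega$. By Lemma \ref{lsu}(c), a subsequence converges locally in $\C^2$ to a nonzero stationary solution $\phi$ with $0\le\phi\le C\rho$. This contradicts (c). So, for large $j$, all the limits in Lemma \ref{sweep} are zero. The same argument applies after reflection, and (a) follows.

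(b)$\Rightarrow$(c). Let $\phi\ne0$ be a one-signed stationary solution vanishing on $\dO$. By Lemma \ref{comp}(b), every one-signed trajectory starting from $\phi$ satisfies $|U|\ge|\phi|$. Thus $\phi$ is not steerable.

It remains to exclude $p>n+1$. We use a subsolution with shrinking support, following the idea of \cite{SW}. Choose $\theta\in(n,p-1)$ and $\delta>0$ with $\theta-\delta>n$ and $p-1-2\delta(3p-2)>\theta$. Let the closed ball of center $x_0$ and radius $2r_0$ lie in $\Omega$. Define
\[
\dot a=a^{1+\theta},\qquad\varrho:=r_0(1+a^{-\delta}),\qquad z:=\big(1-|x-x_0|^2/\varrho^2\big)_+,\qquad w:=az^3,
\]
with $a(0)\ge1$. Then $w\in\C^{2,1}$ vanishes on $\dO$ and blows up in finite time. Where $z>0$, we have
\[
z_t\le-\delta a^{\theta-\delta}(1-z),\qquad|\nabla w|\le Caz^2,\qquad\Delta w=6a\varrho^{-2}z\big(4-(4+d)z\big).
\]
Let $z_0:=4/(4+d)$. Since $\max_{[0,a]}\ep=o(a^{p-1})$, we get
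\[
\begin{aligned}
&\frac{w_t-\ep(w)\Delta w-g(w)\cdot\nabla w-w^p}{az^2}\\
&\qquad\le a^\theta z-3\delta a^{\theta-\delta}(1-z)+Ca^n+o(a^{p-1})\mathbf 1_{\{z>z_0\}}-a^{p-1}z^{3p-2}.
\end{aligned}
\]
For large $a$, the right-hand side is negative. Indeed, its second term dominates when $z\le a^{-2\delta}$. Its last term dominates both when $a^{-2\delta}\le z\le z_0$ and when $z>z_0$. So $w$ is a subsolution if $a(0)$ is large. By Lemma \ref{comp}(b), no nonnegative trajectory starting from the constant $a(0)$ is complete, which contradicts (b). \qed

\section{Conclusion}

A bound $k^2$ on the Damk\"ohler number up to amplitude $A$ guarantees the max-norm ball of radius $A\cos(k/2)$ under cubic boundary feedback with linear gain $2k\tan(k/2)$, in any dimension. On the interval, neither constant can be improved. For a given plant, high gain matches every sign-preserving controller on balls, and strong convection can make the region of attraction the whole space. When $p$ and $\ue$ are prescribed, we have located the best radius only between $R_p/4$ and $R_p$. We have not treated one-sided actuation, or diffusion coefficients that depend on $\nabla u$, for which the form \eqref{div} is unavailable.

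\appendix

\section{Useful results}

Lemmas \ref{lsu} and \ref{comp} hold under Assumption \ref{a1} for any $g\in\C^2$, any $f\in\C^1$, and any smooth $v$ that is increasing in $s$ with $v(x,0)=0$. The first collects classical facts. Part (a) is \cite[Chapter V, Theorem 7.4]{LSU}. Parts (b) and (c) are the local H\"older, gradient and Schauder estimates; see \cite[Chapters IV and V]{LSU} and \cite{lieberman}.

\begin{lemma}\label{lsu}
{\rm(a)} Suppose that, for large $|s|$, $\ep$ is constant, $g=0$, $f=0$, and $v$ is affine in $s$ on each half-line. Then every compatible state generates a complete solution in $\mathcal H^{2+\beta,1+\beta/2}_{loc}(\Ob\times[0,\infty))$.

{\rm(b)} If a solution satisfies $|u|\le N$ on $[t-\tau,t+1]$, with $\tau>0$, then its norm in $\mathcal H^{2+\beta,1+\beta/2}(\Ob\times[t,t+1])$ is bounded in terms of $N$, $\tau$, $\beta$, $\Omega$, the plant and $v$.

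{\rm(c)} On compact subsets of $\Omega$, the bound in {\rm(b)} is independent of $v$.
\end{lemma}

Given $N$, let $L$ be a Lipschitz constant for $G$ and $h$ on $[-N,N]$. Let $\Psi$ solve $-\Delta\Psi=1$ in $\Omega$ with $\Psi=0$ on $\dO$. Then $\Psi>0$ in $\Omega$ and $\partial_\nu\Psi<0$. For $m>L^2/2$ and $c$ large, the function $\rho:=c(1-e^{-m\Psi})$ is positive in $\Omega$, vanishes on $\dO$, and satisfies
\begin{equation}\label{rho}
\Delta\rho+L|\nabla\rho|=cme^{-m\Psi}\big(-1-m|\nabla\Psi|^2+L|\nabla\Psi|\big)\le-1.
\end{equation}

\begin{lemma}[Comparison principle]\label{comp}
Let $\uu$ and $\bar u$ have the regularity of trajectories and be bounded by $N$ on $\Omega\times[0,T]$. Suppose that they are a subsolution and a supersolution of \eqref{pde}, respectively, at all points where $z:=\uu-\bar u>0$.

{\rm(a)} If both have the regularity of solutions, if $\partial_\nu\uu+v(x,\uu)\le0\le\partial_\nu\bar u+v(x,\bar u)$ for $t>0$, and if $z(0)\le0$, then $z\le0$.

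{\rm(b)} If $\bar u\ge0$ and $\uu$ is continuous on $\Ob\times[0,T]$, then
\[
\int_\Omega z_+(t)\rho\le C\Big(\int_\Omega z_+(0)+\int_0^T\!\!\int_{\dO}\uu_+\Big)\qquad\forall t\in[0,T],
\]
where $C$ depends only on $N$, $T$, $\Omega$ and the plant.
\end{lemma}

\section{Proof of lemmas}

\subsection{Proof of Lemma \ref{two}}

Let $c:=\theta K'(y-x)$. Moving either endpoint inward shows that $w(x)\ge c$ and $w(y)\ge c$. Equality holds at an endpoint that lies in $(0,1)$. If exactly one endpoint lies in $(0,1)$, the other is a minimum point of $w$, so equality holds there too. If neither does, then $w(x)=w(y)$ by hypothesis.

When $(x,y)\ne(0,1)$, the function $s\mapsto\int_{x+s}^{y-s}w-\theta K(y-x-2s)$ therefore has zero derivative at its one-sided maximum $s=0$. Its second derivative there, $w'(y)-w'(x)-4\theta K''(y-x)$, must be nonpositive. By \eqref{K}, this is \eqref{flux}. \qed

\subsection{Proof of Lemma \ref{stat}}

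Let $\mathcal K$ be the set of nonnegative $q\in\C[0,1]$ such that $\int_x^yq\le K(y-x)$ for all $x\le y$. It is nonempty, closed and convex, and its elements are bounded by $A$. For $q\in\mathcal K$ and $c\in\R$, solve
\[
w'+F(w)=c-k^2\int_0^xq,\qquad w(0)=R.
\]
The value $w(1)$ is continuous and strictly increasing in $c$, and $|w(1)-R-c|\le k^2A+\max|F|$. So exactly one $c$ gives $w(1)=R$, and this $c$ is bounded independently of $q$. Denote the corresponding $w$ by $\mathcal Tq$. The range of $\mathcal T$ is bounded in $\C^1$, and $\mathcal T$ is continuous by compactness and uniqueness. Since $w''+F'(w)w'\le0$, we have $w\ge R$.

Let $\theta>1$, and suppose that $\int_x^yw-\theta K(y-x)$ has a positive maximum. By Lemma \ref{two}, it is not attained at $(0,1)$, because $w(0)=R<\theta K'(1)$. The same lemma then gives $w(x)=w(y)$ and
\[
-k^2\int_x^yq=w'(y)-w'(x)\le-\theta k^2K(y-x),
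\]
which contradicts $q\in\mathcal K$. Letting $\theta\to1$ shows that $\mathcal T\mathcal K\subset\mathcal K$. Schauder's theorem provides a fixed point $\psi$. \qed

\subsection{Proof of Lemma \ref{up}}

Let $M(t):=|u(t)|_\infty$ and $\vartheta:=\min\{1,p-1\}$, so that $\int_0^\infty M^\vartheta\le C$. We regard $u$ as a solution of the linear problem
\[
w_t=\ep(u)\Delta w+g(u)\cdot\nabla w+\frac{f(u)}{u}w,\qquad\partial_\nu w+(\lambda+\mu u^2)w=0,
\]
where $f(u)/u:=0$ at $u=0$. Here $|\ep(u)-\ep(0)|+|g(u)|+|f(u)/u|\le CM^\vartheta$. Let $\varphi$ be the eigenfunction associated with $\Lambda$, normalized by $\min_{\Ob}\varphi=1$. For $C_1$ large, $|u_o|_\infty\varphi\exp(-\sigma_*t+C_1\int_0^tM^\vartheta)$ is a supersolution of the linear problem, and so it dominates $\pm u$. This proves the first inequality in \eqref{d0}.

By Lemma \ref{lsu}(b), the coefficients of the linear problem are bounded, uniformly for $t\ge1/2$, in the H\"older norms required by the local Schauder estimate \cite[Chapter IV, Section 10]{LSU}. That estimate gives \eqref{d2}.

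Next, let
\[
E:=\int_\Omega\int_0^u\frac{s\,ds}{\ep(s)}\,dx,\qquad Q:=\int_\Omega|\nabla u|^2+\int_{\dO}\lambda u^2\ge\Lambda|u|_{L^2}^2.
\]
The quantities $E$ and $|u|_{L^2}^2$ are comparable, and $|u|_{L^2}^2=(2\ep(0)+O(M))E$. Multiply \eqref{div} by $u$, and use $|G'(u)|\le CM$ and Young's inequality. This gives
\begin{equation}\label{EQ}
\dot E\le-\Big(1-\frac M{2N}\Big)Q+CM^\vartheta|u|_{L^2}^2\le(-2\sigma_*+CM^\vartheta)E,
\end{equation}
and the second inequality in \eqref{d0} follows.

Finally, let $u_o$ be compatible. As in \cite{BMWK}, consider $H:=Q/2+(\mu/4)\int_{\dO}u^4$, which is comparable to $Q$ and to $|u|_{H^1}^2$. Green's formula, applied to the difference quotients of $H$, gives $\dot H=-\int_\Omega u_t\Delta u$. By \eqref{pde} and Young's inequality, $\dot H\le CH$. This proves \eqref{d1} for $t\le1$. For $t\ge1$, the first inequality in \eqref{EQ} yields $H(t)\le C\int_{t-1}^tQ\le C\max_{[t-1,t]}E$, and \eqref{d1} follows from \eqref{d0}. \qed

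\subsection{Proof of Lemma \ref{bd}}

Let $\mathcal L:=\partial_t-\ep(u)\Delta-g(u)\cdot\nabla$. Then $\mathcal L(tu)=u+tf(u)\le C_1$ for some $C_1>0$, while $\mathcal L\rho\ge\ue$ by \eqref{rho}. Hence $w:=(C_1/\ue)(\rho+|\nabla\rho|_\infty/j)-tu$ satisfies $\mathcal Lw\ge0$, $\partial_\nu w+jw\ge0$ and $w(0)\ge0$. The maximum principle gives $w\ge0$. \qed

\subsection{Proof of Lemma \ref{cal}}

Symmetric decreasing rearrangement does not increase $\int w'^2$, and it preserves the other terms and the Lipschitz property. So we may take $w$ symmetric and write it as a nonincreasing function of $y:=|x-1/2|$. Integrating the term $B(w)$ by parts, we have to prove
\begin{equation}\label{half}
\int_0^{1/2}\big[w'^2-\pi^2c(w)(w^2+2yww')\big]dy\ge w(0)^2.
\end{equation}
Define $\zeta(y):=\pi^2y+1/(1-y)$ for $y\le0.21$, and $\zeta(y):=1/(1/2-y)$ for $0.21<y<1/2$. On each piece,
\[
\zeta'\ge\zeta^2,\qquad\zeta'\ge\pi^2+(\zeta-\pi^2y)^2.
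\]
On the first piece, the second relation is an equality. The first one reads $\pi^2y^2+2y/(1-y)\le1$, and its left-hand side is at most $0.97$. On the second piece, the first relation is an equality. The second one reads $2y/(1/2-y)-\pi^2y^2\ge1$, and its left-hand side is increasing and exceeds $1.01$ at $y=0.21$.

Completing the square shows that the integrand in \eqref{half} is at least $-(\zeta w^2)'$ when $c=0$ and when $c=1$. Since the integrand is affine in $c$, this holds for all $c\in[0,1]$. Now $\zeta(0)=1$, the jump of $\zeta$ at $0.21$ is upward (from less than $3.34$ to more than $3.44$), and $\zeta w^2\to0$ as $y\to1/2$. Integration gives \eqref{half}. \qed

\subsection{Proof of Lemma \ref{sweep}}

By comparison, the solution starting from $a\psi$ stays between $0$ and $a\psi$, and hence it is nonincreasing in time. By Lemma \ref{lsu}(b), it converges in $\C^2(\Ob)$ to an equilibrium $\phi\ge0$. Suppose that $a_1:=\max(\phi/\psi)>a_0$. Then $a_1\psi-\phi$ is nonnegative and vanishes at some point. At a boundary zero, its outer normal derivative is nonpositive, which contradicts $\partial_\nu\psi+\lambda\psi>0$. At an interior zero, its gradient vanishes and its Laplacian is nonnegative, which contradicts the strictness of the supersolution $a_1\psi$. \qed

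\subsection{Proof of Lemma \ref{comp}}

We use the standard $L^1$ argument based on Kato's inequality \cite{kato}. The function $Y:=(b(\uu)-b(\bar u))_+$ is comparable to $z_+$. Let $O\subset\Omega$ be a smooth open set on whose closure both functions are $\C^{2,1}$ for $t>0$, and let $\varphi\ge0$ be smooth on $\overline O$.

Subtract the two differential inequalities, written in the form \eqref{div}, and multiply by $\varphi\min\{1,z_+/\eta\}$. Integrate the Laplacian by parts, discard the nonpositive term containing $|\nabla z|^2$, and let $\eta\to0$. The convective term becomes the divergence of the Lipschitz field $G(\max\{\uu,\bar u\})-G(\bar u)$, whose norm is at most $Lz_+$. A further integration by parts gives, for almost every $t$,
\[
\frac d{dt}\int_OY\varphi\le\int_Oz_+\big(\Delta\varphi+L|\nabla\varphi|+L\varphi\big)+\int_{\partial O}\Big(\mathbf 1_{\{z>0\}}\varphi\,\partial_\nu z+z_+(L\varphi-\partial_\nu\varphi)\Big).
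\]

For (a), take $O=\Omega$ and $\varphi=e^{-m\Psi}$, with $m$ so large that $\partial_\nu\varphi\ge L\varphi$. Since $v$ is increasing, $\partial_\nu z\le0$ at boundary points where $z>0$. The boundary integral is therefore nonpositive, and Gr\"onwall's lemma gives $Y=0$.

For (b), take $O=\{\rho>\delta\}$ and $\varphi=\rho-\delta$, with $\delta>0$ small. By \eqref{rho} and $z_+\le\uu_+$, the right-hand side is at most $C\int_OY\varphi+|\nabla\rho|_\infty\int_{\partial O}\uu_+$. Apply Gr\"onwall's lemma and let $\delta\to0$. \qed

\end{document}
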